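# A short entropy proof of the fixed point theorems of Furstenberg and Glasner–Megrelishvili

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Megrelishvili extended the Ryll-Nardzewski fixed point theorem to fragmented and nonsensitive systems. Their theorem contains, and was deduced from, Furstenberg's theorem that every compact distal system has an invariant probability measure. The known proofs of the latter use the structure theory of distal systems. We prove both theorems directly, for arbitrary semigroups and without metrizability, by applying one entropy inequality to a random walk.

## 1. Introduction

### The statements

Compact spaces are nonempty and Hausdorff, locally convex spaces are real and Hausdorff, and measures on compact spaces are Radon. We write $P(X)$ for the weak\* compact set of probability measures on $X$.

Let $S$ be a semigroup. A *compact $S$-system* is a compact space $X$ on which $S$ acts by continuous maps. It is *minimal* if it has no proper nonempty closed invariant subset, or equivalently if every orbit is dense. By Zorn's lemma every compact system contains a minimal one. The system is *distal* if, whenever $x\ne y$, the closure of $\{(sx,sy):s\in S\}$ misses the diagonal. It is *affine* if $X$ is a convex subset of a locally convex space and $S$ acts by affine maps.

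Let $\alpha$ be a map, not necessarily continuous, from a compact space $Y$ to a uniform space $(M,\xi)$. Then $Y$ is *nonsensitive* if for every $\varepsilon\in\xi$ there is a nonempty open $O\subset Y$ with $\alpha(O)\times\alpha(O)\subset\varepsilon$. It is *fragmented* if every nonempty closed subspace is nonsensitive. An action of $S$ on $M$ is *$\xi$-distal* on a subset if for any distinct $a,b$ in that subset there is $\varepsilon\in\xi$ with $(sa,sb)\notin\varepsilon$ for all $s\in S$.

**Theorem A** (Glasner–Megrelishvili [GM]). *Let $Y$ be a compact $S$-system, let $S$ act on a uniform space $(M,\xi)$, and let $\alpha:Y\to M$ be injective and equivariant. Assume that*

1. *$Y$ is fragmented, or $Y$ is minimal and nonsensitive;*
2. *the action is $\xi$-distal on $\alpha(Y)$.*

*Then $Y$ has an invariant probability measure. Moreover, every compact affine $S$-system $Q$ that admits a continuous equivariant map $\phi:Y\to Q$ has a fixed point.*

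This contains both forms of the main theorem of [GM]. Their Theorem 1.5 is the case where $\phi$ is the restriction of an affine compactification of a system $X\supset Y$. In their Theorem 1.6, a vector space has two locally convex topologies $\tau_1,\tau_2$, the affine system $Q$ is $\tau_1$-compact, and $Y\subset Q$ is closed and invariant. There we take $M=Y$ with the uniformity of $\tau_2$, with $\alpha$ the identity and $\phi$ the inclusion. (The word "sensitive" in the arXiv statement of their Theorem 1.6 is a misprint for "nonsensitive", as its proof shows.)

Taking $M=Y$ with its own uniformity gives the following special case.

**Theorem B** (Furstenberg [F1], Namioka [N1]). *Every compact distal $S$-system has an invariant probability measure.*

### Previous proofs

The proof in [GM] is a short reduction of Theorem A to Theorem B, which is quoted. Almost all of the difficulty therefore lies in Theorem B.

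Furstenberg [F1] derived Theorem B for metrizable flows from his structure theorem. Namioka [N1] proved the general case using compact right topological groups; see also his survey [N2]. Ellis [E2] removed metrizability from the structure theorem. The approach through right topological groups was developed by Milnes and Pym [MP] and streamlined by Moors and Namioka [MN] and Moors [M]. The last of these, followed by the reduction in [GM], is the simplest earlier route to Theorem A that I know.

These proofs share a plan. One first shows that a nontrivial isometric extension, or a nontrivial compact topological group quotient, is available at every stage. One then climbs the resulting transfinite tower, using Haar measure at each step.

Hahn's theorem [H] and the Ryll-Nardzewski theorem [NA] have short geometric proofs, but they assume distality on the whole convex set. Distality does not pass from $X$ to $P(X)$. For example, the iterates of the distal map $(x,y)\mapsto(x,x+y)$ of the torus push Lebesgue measure on the circle $y=0$ towards the invariant Haar measure.

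### What is new

The theorems are known. The contribution is a direct proof of Theorem B, and hence a short complete proof of Theorem A. It uses no isometric extensions, auxiliary topologies, joint continuity theorem, Haar measure or transfinite tower. Besides compactness and basic functional analysis, it needs only elementary properties of Shannon entropy and the convergence of bounded martingales.

The idea is easiest to see for a minimal metrizable system. Run a stationary random walk $x_n=g_nx_{n-1}$. At each time, record the step $g_n$ and the distance from $x_n$ to a base point, rounded so coarsely that it has finite entropy. By distality, the record from time 2 onwards determines $x_1$. An entropy count shows that this same record is independent of $g_1$. Hence the law of $g_1x_0$ does not depend on the value of $g_1$, which is invariance.

Several ingredients are borrowed. The rounding comes from Parry's proof that distal transformations have zero entropy [P]. Using entropy to show that a stationary measure is invariant goes back to Furstenberg [F2]; see Ledrappier's survey [L]. Lemma 1 is an elementary relative of the formula of Brown and Rodriguez Hertz [BR] that expresses Furstenberg entropy as a difference of two entropies. Lemma 2 is due to Ellis [E1]. The reduction of Theorem A to Theorem B is that of [GM], which builds on work of Veech and Hansel–Troallic. We prove everything we need from these sources.

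## 2. Two lemmas

Put $\eta(t)=-t\log t$, with $\eta(0)=0$. For a random variable $Z$ with countably many values and a $\sigma$-algebra $\mathcal G$, let
$$
H(Z)=\sum_a\eta\big(\mathbb P(Z=a)\big),\qquad 
H(Z\mid\mathcal G)=\sum_a\mathbb E\,\eta\big(\mathbb P(Z=a\mid\mathcal G)\big).
$$
Recall that if $H(Z)<\infty$ and $\mathcal G_m\uparrow\mathcal G$, then $H(Z\mid\mathcal G_m)\to H(Z\mid\mathcal G)$. Indeed, each summand converges by martingale convergence. By Jensen's inequality it is dominated by the corresponding summand of $H(Z)$.

**Lemma 1.** *Let $Z_n=(g_n,c_n)$, $n\ge1$, be a stationary sequence with countably many values and $H(Z_1)<\infty$. Suppose that the $g_n$ are independent and uniformly distributed on a finite set $F$. Put $\mathcal B=\sigma(Z_2,Z_3,\dots)$. If $c_1$ is $\mathcal B$-measurable up to a null set, then $g_1$ is independent of $\mathcal B$.*

*Proof.* By the chain rule and stationarity,
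$$
\begin{aligned}
n\log|F|=H(g_1,\dots,g_n)\le H(Z_1,\dots,Z_n)
&=\sum_{j=1}^nH(Z_j\mid Z_{j+1},\dots,Z_n)\\
&=\sum_{m=1}^nH(Z_1\mid Z_2,\dots,Z_m).
\end{aligned}
$$
Divide by $n$ and let $n\to\infty$. Using the hypothesis on $c_1$, we get
$$
\log|F|\le H(Z_1\mid\mathcal B)=H(g_1\mid\mathcal B).
$$
Every nonuniform distribution on $F$ has entropy less than $\log|F|$. Hence the conditional law of $g_1$ given $\mathcal B$ is almost surely uniform. ∎

The second lemma is needed only for nonmetrizable spaces.

**Lemma 2** (Ellis). *Let $T$ be a distal semigroup of continuous self-maps of a compact space $X$. Let $R\subset X\times X$ be closed and $T$-invariant. If the orbit closure of $(x,y)$ meets $R$, then $(x,y)\in R$.*

*Proof.* Let $E$ be the closure of $T$ in the compact space $X^X$. The maps $q\mapsto tq$ for $t\in T$, and $q\mapsto qp$ for $p\in X^X$, are continuous. Hence $E$ is a semigroup. The orbit closure of any pair $(a,b)$ is $\{(pa,pb):p\in E\}$. So $E$ preserves $R$, and by distality every element of $E$ is injective.

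Choose $p\in E$ with $(px,py)\in R$. By Zorn's lemma the compact semigroup $Ep$ has a minimal nonempty closed subsemigroup $L$. Take $u\in L$. Minimality gives $Lu=L$. The closed subsemigroup $\{v\in L:vu=u\}$ is therefore nonempty, and so equals $L$. Thus $u^2=u$, and injectivity gives $u=\mathrm{id}$. Writing $u=qp$ with $q\in E$, we get $(x,y)=(qpx,qpy)\in R$. ∎

## 3. Stationary measures are invariant

**Proposition 3.** *Let $F$ be a nonempty finite set of continuous self-maps of a compact space $X$. Suppose that the semigroup $T$ generated by $F$ and the identity acts minimally and distally. If $\nu\in P(X)$ satisfies*
$$
\nu=\frac1{|F|}\sum_{s\in F}s_*\nu, \tag{1}
$$
*then $s_*\nu=\nu$ for every $s\in F$.*

*Proof.* Fix $f\in C(X)$. We show that $\int f\circ s\,d\nu=\int f\,d\nu$ for each $s\in F$.

List $T$ as $t_0=\mathrm{id},t_1,t_2,\dots$, allowing repetitions, and define a continuous pseudometric
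$$
d(x,y)=\sum_{j\ge0}2^{-j}\,|f(t_jx)-f(t_jy)|.
$$
Note that $d(x,y)=0$ implies $f(x)=f(y)$. The set $\{d=0\}$ is closed and $T$-invariant, so compactness and Lemma 2 give
$$
\inf_{t\in T}d(tx,ty)=0\quad\Longrightarrow\quad d(x,y)=0. \tag{2}
$$
(If $X$ is metrizable, one can instead let $d$ be a compatible metric. Then (2) is the definition of distality.)

**Step 1: round the distance to a base point.** Fix $z\in X$. The sets $\{x:0<d(x,z)\le r\}$ decrease to the empty set as $r\downarrow0$. So we can choose $r_0>r_1>\cdots\to0$, with $r_0>\max d$, such that
$$
\nu\{x:0<d(x,z)\le r_k\}\le2^{-k}\qquad(k\ge0).
$$
Let $c(x)$ be the least element of $\{0,r_0,r_1,\dots\}$ that is at least $d(x,z)$. Then $c$ is a Borel function of $d(\cdot,z)$, and $\nu\{c=r_k\}\le2^{-k}$. Since $\eta$ is increasing near $0$ and $\sum_k\eta(2^{-k})<\infty$, the function $c$ has finite entropy under $\nu$.

**Step 2: run the random walk.** Let $x_0,g_1,g_2,\dots$ be independent, where $x_0$ has law $\nu$ and each $g_n$ is uniform on $F$. For $n\ge1$ put
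$$
x_n=g_nx_{n-1},\qquad c_n=c(x_n),\qquad Z_n=(g_n,c_n).
$$
By (1), the sequence $(x_1,g_2,g_3,\dots)$ has the same law as $(x_0,g_1,g_2,\dots)$. Hence $(Z_n)$ is stationary, and $H(Z_1)\le\log|F|+H(c_1)<\infty$.

Let $U\subset X$ be nonempty and open. By minimality and compactness, finitely many sets $t^{-1}U$ with $t\in T$ cover $X$. Let $N\ge1$ bound the lengths of these $t$ as words in $F$. Whatever its history, the walk visits $U$ within $N$ further steps with probability at least $|F|^{-N}$. So the probability that $x_2,\dots,x_{2+mN}$ all miss $U$ is at most $(1-|F|^{-N})^m$, which tends to $0$. Applying this to each of the sets $U=\{x:d(x,z)<r_k\}$ gives
$$
\inf_{n\ge2}c_n=0\quad\text{almost surely.} \tag{3}
$$

**Step 3: recover the present from the future.** Put $\mathcal B=\sigma(Z_2,Z_3,\dots)$. We claim that $f(x_1)$ and $c_1$ are $\mathcal B$-measurable up to a null set. For $n\ge2$ let
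$$
K_n=\{y\in X:\ d(g_j\cdots g_2\,y,\ z)\le c_j\ \text{ for }2\le j\le n\}.
$$
These compact sets decrease and contain $x_1$. If $y\in\bigcap_nK_n$, then
$$
d(g_j\cdots g_2\,y,\ g_j\cdots g_2\,x_1)\le2c_j\qquad\text{for all }j\ge2.
$$
On the event (3), it follows from (2) that $d(y,x_1)=0$ for every such $y$. On this event, each of the continuous functions $\psi=f$ and $\psi=d(\cdot,z)$ is therefore constant on $\bigcap_nK_n$, and compactness gives
$$
\psi(x_1)=\lim_{n\to\infty}\ \max_{K_n}\psi .
$$
The $n$th maximum is a function of the countably valued variable $(Z_2,\dots,Z_n)$, so it is $\mathcal B$-measurable. Since $c_1$ is a Borel function of $d(x_1,z)$, the claim follows.

**Step 4: conclude.** By Lemma 1, $g_1$ is independent of $\mathcal B$, and hence of $f(x_1)$. Therefore, for every $s\in F$,
$$
\int f\circ s\,d\nu=\mathbb E\big[f(x_1)\mid g_1=s\big]=\mathbb E f(x_1)=\int f\,d\nu. \qquad∎
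$$

## 4. Proofs of the theorems

**Proof of Theorem B.** Let $X$ be a compact distal $S$-system. The sets $\{\nu\in P(X):s_*\nu=\nu\}$, for $s\in S$, are closed. By compactness of $P(X)$, it suffices to find a measure invariant under a given nonempty finite set $F$ of the acting maps.

Let $T$ be generated by $F$ and the identity, and let $X_0\subset X$ be a minimal $T$-subsystem. It is distal. The operator $A=|F|^{-1}\sum_{s\in F}s_*$ is continuous on $P(X_0)$. For $x\in X_0$, the averages $\nu_n=\frac1n\sum_{j=0}^{n-1}A^j\delta_x$ satisfy $\|A\nu_n-\nu_n\|\le2/n$. Any cluster point of $(\nu_n)$ therefore satisfies (1), and it is $F$-invariant by Proposition 3. (If two elements of $F$ agree on $X_0$, keep only one of them when forming $A$.) ∎

**Proof of Theorem A.** In the fragmented case, replace $Y$ by a minimal subsystem. In either case $Y$ is now minimal and nonsensitive.

We check that $Y$ is distal. Suppose that $x\ne y$ and that $(w,w)$ lies in the orbit closure of $(x,y)$. Since $\alpha(x)\ne\alpha(y)$, there is $\varepsilon\in\xi$ with
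$$
(\alpha(sx),\alpha(sy))\notin\varepsilon\qquad\text{for all }s\in S.
$$
Choose a nonempty open $O\subset Y$ with $\alpha(O)\times\alpha(O)\subset\varepsilon$. By minimality, $tw\in O$ for some $t\in S$. Then $t^{-1}O\times t^{-1}O$ is a neighbourhood of $(w,w)$, so some $s\in S$ has $tsx,tsy\in O$. This contradicts the choice of $\varepsilon$.

Theorem B now gives an invariant $\nu\in P(Y)$. The fixed point is the barycentre of $\phi_*\nu$, obtained as follows. Take a net of finitely supported probability measures $\rho_i\to\nu$, and put
$$
q_i=\sum_y\rho_i(\{y\})\,\phi(y)\in Q.
$$
Passing to a subnet, assume that $q_i\to q\in Q$. Each $s\in S$ is continuous and affine on $Q$, and $\phi$ is equivariant. So for every continuous linear functional $\ell$,
$$
\ell(sq)=\lim_i\int\ell(\phi(sy))\,d\rho_i(y)=\int\ell(\phi(sy))\,d\nu(y)=\int\ell(\phi(y))\,d\nu(y)=\ell(q).
$$
These functionals separate points, so $sq=q$ for all $s\in S$. ∎
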